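# Collins asymmetries for pion-in-jet production in polarized $\ell p$ collisions: finite jet radius and soft-gluon corrections beyond NLO

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Collins asymmetry in $\ell p^\uparrow\to{\rm jet}\,\pi\,X$, with the final lepton unobserved, has been estimated at leading order plus quasireal photon exchange. Its next-to-leading order (NLO) hard function, which applies to narrow jets, has recently become available. We extend these results in two directions. First, we derive the NLO numerator and denominator with their exact dependence on the jet radius $R$. The Collins moment receives corrections of order $R^2$, but new azimuthal modulations appear at order $R$. Among them is a $\sin\phi_S$ term, driven by transversity and the Collins function, that is not power suppressed. Second, we obtain the soft-plus-virtual terms of the spin-transfer and unpolarized hard functions through three loops, by relating them to the fully differential soft function at lightlike separation. At partonic threshold the spin transfer keeps its Born value to all orders.

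*Keywords:* Collins and transversity functions, Azimuthal asymmetries, Jet radius, Threshold resummation

## 1. Introduction

Transversity is the least known of the three leading-twist collinear quark distributions. Being chiral odd, it can be measured only together with a second chiral-odd function, such as the transverse momentum dependent (TMD) Collins fragmentation function (FF) [1].

The azimuthal distribution of a hadron inside a jet couples the Collins FF to the collinear transversity [2]. It has been studied in $pp$ collisions [3,4], and the corresponding TMD factorization is known at one loop for narrow jets [5,6].

D'Alesio, Flore and Zaccheddu [7] proposed the simpler process $\ell p^\uparrow\to{\rm jet}\,\pi\,X$ for the Electron-Ion Collider (EIC). They worked at leading order (LO), added the Weizsäcker-Williams (WW) contribution, and identified the jet with a parton. Kang, Vogelsang and Zhang [8] then computed the NLO spin-transfer hard function, complementing the unpolarized one of Ref. [9]. These functions describe a jet at leading power in $R$. The unpolarized jet cross section, with no identified hadron, is also known numerically at NNLO [10].

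Two limitations remain. TMD factorization requires $j_T/z\ll p_TR$, where $j_T$ and $z$ are the hadron's transverse momentum and momentum fraction in the jet. At the moderate jet transverse momenta $p_T$ of the EIC this favors wide jets. Moreover, the unpolarized NLO corrections are sizable [9], and to our knowledge no higher-order term of the spin-transfer hard function has been given.

In this paper we obtain *i)* the NLO asymmetry for finite $R$, together with azimuthal modulations that are absent for narrow jets, and *ii)* the soft-plus-virtual hard functions at NNLO and N$^3$LO.

The new modulations come from the color coherence that also produces jet pull [11]. Radiation outside the jet has a similar effect on lepton-jet correlations [12], and finite-$R$ dipole integrals were computed for the jet mass in Ref. [13]. For *ii)* we use the methods of single-particle threshold resummation [14] and the soft function of Refs. [15,16].

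Section 2 contains the calculation. In Section 3 we give the resulting cross sections and discuss their consequences. Section 4 contains our conclusions.

## 2. Formalism

We consider

$$\ell(p_\ell)\,N^\uparrow(P)\to{\rm jet}(p_{\rm j})\,h(p_h)\,X\tag{1}$$

with one-photon exchange. In the center-of-mass frame the nucleon moves along $+z$, and the jet lies in the $xz$ plane with transverse momentum $p_T$ and pseudorapidity $\eta_{\rm j}$. Hadrons are clustered with the anti-$k_T$ algorithm, with $R\le\pi/2$, and the axis is the jet three-momentum. As in Ref. [7], $\phi_S$ is the azimuth of the nucleon spin and $\phi_h$ that of the hadron in the jet helicity frame. Thus $\phi_h=0$ points away from the nucleon direction.

We assume collinear factorization for the initial state and TMD factorization for the fragmentation, at leading power in $j_T/(zp_TR)$. We use the $\overline{\rm MS}$ scheme with $\mu=p_T$. With $\bar v=1-v$ and $\bar w=1-w$, we define

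$$\bar v=\frac{p_Te^{-\eta_{\rm j}}}{\sqrt s},\qquad x_B=\frac{p_T^2}{s\,v\bar v},\qquad w=\frac{x_B}{x},\qquad \sigma_0=\frac{2\alpha^2}{s\,\bar v\,p_T^2},\tag{2}$$

where $x$ is the momentum fraction of the incoming parton. We also write $\mathcal D_n=[\ln^n\bar w/\bar w]_+$ and $C\otimes f=\int_{x_B}^1(dw/w)\,C(w)f(x_B/w)$.

The cross section $d\sigma\equiv E_{\rm j}\,d\sigma/(d^3\boldsymbol p_{\rm j}\,dz\,d^2\boldsymbol j_T)$ will take the form

$$\begin{aligned}d\sigma=\sigma_0\sum_qe_q^2\Big\{&[C_{qq}\otimes f_q+C_{gq}\otimes f_g]\,D_{h/q}+[C_{qg}\otimes f_q]\,D_{h/g}\\&+\tfrac12[C_T\otimes h_1^q]\,\Delta^N\!D_{h/q^\uparrow}\sin(\phi_S-\phi_h)\Big\}+d\sigma_{\rm harm}.\end{aligned}\tag{3}$$

The sum includes antiquarks, and $d\sigma_{\rm harm}$ contains the other azimuthal modulations. The Collins moment is therefore

$$A_{UT}^{\sin(\phi_S-\phi_h)}=\frac{\frac12\sum_qe_q^2\,[C_T\otimes h_1^q]\,\Delta^N\!D_{h/q^\uparrow}}{\sum_qe_q^2\big\{[C_{qq}\otimes f_q+C_{gq}\otimes f_g]D_{h/q}+[C_{qg}\otimes f_q]D_{h/g}\big\}}.\tag{4}$$

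At LO $C_i=B_i\,\delta(\bar w)$, with

$$B_{qq}=1+v^2,\qquad B_T=2v,\qquad B_{qg}=B_{gq}=0.\tag{5}$$

Photon virtualities $Q^2<Q^2_{\max}$, with $m_\ell^2\ll Q_{\max}^2\ll p_T^2$, give the WW term of Ref. [7]. In our variables it reads

$$C_i^{\rm WW}=\frac{\alpha_s}{2\pi}\,\bar v\,K_i\left[\frac{1+(1-y)^2}{y}\ln\frac{(1-y)Q^2_{\max}}{m_\ell^2y^2}-\frac{2(1-y)}{y}\right],\tag{6}$$

where $\rho=vw$, $y=\bar v/(1-\rho)$ and

$$K_{qq}=C_F(1+\rho^2),\quad K_{qg}=C_F\rho\,\frac{1+(1-\rho)^2}{1-\rho},\quad K_{gq}=T_F\frac{\rho^2+(1-\rho)^2}{1-\rho},\quad K_T=2C_F\rho .$$

For $Q^2>Q^2_{\max}$ the lepton mass can be neglected.

We start from the real emission $a\,\ell\to c\,d\,\ell'$, where $c$ carries the jet momentum. Let $\Delta\eta$ and $\Delta\phi$ give the position of $d$ relative to the jet. The calculation is simplest in the variables

$$\omega=\Delta\eta+i\Delta\phi,\quad u=e^\omega,\quad Z=\bar v+vu,\quad \tau=\frac{\bar w}{w},\quad\lambda=\bar v\tau,\quad\Delta=\lambda+|Z|^2 .\tag{7}$$

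The jet is at $Z=1$, the nucleon is at $Z=\infty$, and the cone is $|\omega|<R$.

Let $\beta_i=P\cdot p_i/P\cdot p_\ell$, and treat transverse momenta as complex numbers. Then $\beta_c=\bar v$, $\beta_d\equiv v\xi$, $\beta_{\ell'}=v(1-\xi)$ and $p_{dT}=p_Tv\xi u/\bar v$. Momentum conservation requires $\hat s\equiv xs=\sum_{c,d,\ell'}|p_{iT}|^2/\beta_i$, which gives $\xi=\lambda/\Delta$. In units of $\hat s$, the invariants $s_{ij}=2p_i\cdot p_j$ are

$$\begin{gathered}s_{a\ell}=1,\qquad s_{ac}=\bar v,\qquad s_{c\ell}=vw,\qquad s_{d\ell'}=v\bar w,\qquad s_{ad}=\frac{v\lambda}{\Delta},\qquad s_{a\ell'}=\frac{v|Z|^2}{\Delta},\\ s_{cd}=\frac{w\lambda|Z-1|^2}{\Delta},\quad s_{c\ell'}=\frac{w|Z+\lambda|^2}{\Delta},\quad s_{d\ell}=\frac{\bar w|Z-\bar v|^2}{\Delta},\quad Q^2=\frac{\bar vw|Z+\tau|^2}{\Delta}.\end{gathered}\tag{8}$$

The two-body phase space of $d$ and $\ell'$ is $d\xi\,d(\arg Z)/(16\pi^2)=\lambda\,d^2Z/(8\pi^2\Delta^2)$.

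For the denominator we need the standard spin-averaged matrix element for $q\ell\to qg\ell'$,

$$\overline{|M|^2}=4e_q^2e^4g_s^2C_F\,\frac{s_{a\ell}^2+s_{a\ell'}^2+s_{c\ell}^2+s_{c\ell'}^2}{Q^2\,s_{ad}\,s_{cd}},\tag{9}$$

and its crossings. Inserting Eq. (8) we get

$$C_i^{\rm real}=\frac{\alpha_s}{2\pi}\,\frac1{\bar w}\int[dZ]\,F_i(w,Z),\qquad[dZ]\equiv\frac{d^2Z}{\pi|Z-1|^2}=\frac{d^2\omega}{\pi}\left|\frac{e^\omega}{e^\omega-1}\right|^2,\tag{10}$$

with

$$F_{qq}=C_F\frac{\Delta\,(m_a+m_c)}{|Z+\tau|^2},\quad F_{qg}=C_F\frac{v\tau\,(m_a+m_d)}{|Z+\tau|^2},\quad F_{gq}=T_F\frac{\bar w|Z-1|^2(m_c+m_d)}{|Z+\tau|^2}.\tag{11}$$

Here $m_i=(s_{i\ell}^2+s_{i\ell'}^2)/\hat s^2$, that is,

$$m_a=1+\frac{v^2|Z|^4}{\Delta^2},\qquad m_c=w^2\Big(v^2+\frac{|Z+\lambda|^4}{\Delta^2}\Big),\qquad m_d=\bar w^2\Big(v^2+\frac{|Z-\bar v|^4}{\Delta^2}\Big).$$

For the numerator we need the interference between the two quark helicities, at fixed lepton and gluon helicities. For a positive-helicity gluon the amplitudes are proportional to $\langle i\,l\rangle^2/(\langle ad\rangle\langle dc\rangle\langle\ell\ell'\rangle)$ [17]. The label $i=a,c$ selects the quark helicity and $l=\ell,\ell'$ the lepton helicity. The other gluon helicity follows by parity. In the interference, the numerator of Eq. (9) is thus replaced by $2\sum_l\langle al\rangle^2\langle cl\rangle^{*2}$, with the relative signs fixed by the soft limit.

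We take the spinor $\sqrt{\hat s}\,(0,1)$ for $a$ and $\sqrt{\beta_i}\,(1,p_{iT}/\beta_i)$ for the other particles. Then

$$\langle al\rangle^2\langle cl\rangle^{*2}=\frac{\hat s}{\bar v}\,(\beta_lp_T-\bar v\,p_{lT}^*)^2=\hat s^2vw\times\begin{cases}1,&l=\ell,\\ \chi^{*2},&l=\ell',\end{cases}\qquad\chi=1+\frac{\lambda(Z-1)}{\Delta}.\tag{12}$$

The first term has the Born phase for every $w$ and $Z$, so it produces $\sin(\phi_S-\phi_h)$. The imaginary part of the second is odd under $Z\to Z^*$ and integrates to zero. Hence Eq. (10) also holds for the numerator, with

$$F_T=2C_F\,vw\,\frac{\Delta\,(1+{\rm Re}\,\chi^2)}{|Z+\tau|^2}.\tag{13}$$

Three limits check these expressions. At $w=1$, $F_i=2C_FB_i$. The pole at $Z=-\tau$ cancels the $\ln Q^2_{\max}$ of Eq. (6) in all four channels. At $Z=1$ one recovers the timelike splitting kernels, with momentum fraction $\hat z=1-v\bar w$.

We next cancel the divergences for an auxiliary cone of radius $R_0\to0$. Here we use the one-loop result of Refs. [4–6]: the radiation inside a narrow cone builds up the standard unpolarized and Collins TMD-FFs, with Collins-Soper scale $\zeta=p_T^2R_0^2$. In the space of $\boldsymbol b$, conjugate to $\boldsymbol j_T/z$, both quark functions obey [18]

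$$\frac{\partial\ln\tilde D}{\partial\ln\zeta}=-\frac{\alpha_sC_F}{2\pi}\ln\frac{\mu^2}{\mu_b^2},\qquad\mu_b=\frac{2e^{-\gamma_E}}{b}.\tag{14}$$

In $4-2\epsilon$ dimensions the integrand of Eq. (10) acquires the factor $N_\epsilon(\mu^2/k_\perp^2)^\epsilon$, where

$$N_\epsilon=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)},\qquad k_\perp^2=\frac{s_{ad}s_{cd}}{s_{ac}}=\frac{p_T^2\tau^2|Z-1|^2}{\Delta^2}.$$

The average over $\arg(Z-1)$ is continued accordingly. For $w<1$ the only divergence outside the cone is at $Z\to\infty$. There $F_i\to F_i^\infty-\epsilon\,\bar w\,e_i$, with

$$\begin{aligned}F^\infty_{qq}&=C_FB_{qq}(1+w^2),&e_{qq}&=C_FB_{qq}\,\bar w,\\F^\infty_{gq}&=T_FB_{qq}\,\bar w\,(w^2+\bar w^2),&e_{gq}&=2T_FB_{qq}\,w\bar w,\\F_T^\infty&=2C_FB_T\,w,&e_T&=0,\end{aligned}\tag{15}$$

and $F^\infty_{qg}=e_{qg}=0$. The $e_i$ come from the $\mathcal O(\epsilon)$ parts of the splitting kernels, and the transversity kernel has no such part [19]. The $\epsilon$ dependence of the Born factors is common to all poles and drops out.

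Integrating the region $|Z-1|>\Lambda$ analytically, we find for the emission outside the cone

$$\frac{\alpha_s}{2\pi}N_\epsilon\,\bar w^{-1-2\epsilon}\Big[-\frac{F_i^\infty}{\epsilon}+\bar w\,e_i+G_i(w,R_0)+\mathcal O(\epsilon)\Big],\tag{16}$$

with the finite integral

$$G_i(w,R)=\lim_{\Lambda\to\infty}\Big[\int_{|Z-1|<\Lambda}[dZ]\,\theta(|\omega|-R)\,\theta(Q^2-Q^2_{\max})\,F_i-F_i^\infty\ln(w^2\Lambda^2)\Big].\tag{17}$$

Since $\bar w^{-1-2\epsilon}=-\delta(\bar w)/(2\epsilon)+\mathcal D_0-2\epsilon\mathcal D_1+\dots$, the $\mathcal O(\epsilon)$ term is needed only at $w=1$. There the integrand is $2C_FB_i\,(|Z|^4/|Z-1|^2)^\epsilon$. The average of $\ln|Z|$ at fixed $|Z-1|$ is $\ln\max(1,|Z-1|)$, so the bracket in Eq. (16) becomes

$$2C_FB_i\Big[-\frac1\epsilon-\ln(v^2R_0^2)+\frac\epsilon2\ln^2(v^2R_0^2)\Big].\tag{18}$$

The virtual correction multiplies the Born term by $(\alpha_sC_F/2\pi)N_\epsilon v^\epsilon(-2/\epsilon^2-3/\epsilon-8)$ [9]. After the parton distributions are renormalized, the remaining poles, in units of $\alpha_sC_F/2\pi$, are $-1/\epsilon^2-(3/2-\ln R_0^2)/\epsilon$. They cancel against the ultraviolet poles of the TMD-FFs. The finite part is

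$$\frac{\alpha_s}{2\pi}\Big[C_FB_iV_0\,\delta(\bar w)+2F_i^\infty\mathcal D_1+G_i(w,R_0)\mathcal D_0+e_i\Big],\tag{19}$$

with $V_0=-\frac12\ln^2(v^2R_0^2)-\ln^2v-3\ln v-8+\pi^2/12$.

We now enlarge the cone from $R_0$ to $R$. This step can be done in four dimensions. A parton in the ring $R_0<|\omega|<R$ becomes part of the jet. Its momentum transverse to the direction of $c$ is $k\,r$, where $k=|p_{dT}|$ and

$$r=\sinh\Delta\eta+t\,(\cosh\Delta\eta-\cos\Delta\phi)+i\sin\Delta\phi,\qquad t=\tanh\eta_{\rm j}.\tag{20}$$

The real axis points towards the nucleon direction. If the jet axis is defined in a longitudinally boosted frame, $t$ is evaluated in that frame.

Since $r$ does not vanish on the ring, a hard parton there would move the axis away from the hadron, out of the TMD region. Soft quarks are power suppressed, so only soft gluons contribute. By Eq. (10) they are emitted with probability $(\alpha_sC_F/\pi)[dZ]\,dk/k$, where $k=p_T\bar w\,v|u|/|Z|^2$. A soft gluon shifts $\boldsymbol j_T/z$ by $-k\boldsymbol r$ and so has weight $e^{ik\boldsymbol b\cdot\boldsymbol r}$.

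We must therefore remove the ring from Eq. (10) and add this soft term. We impose the same infrared cutoff on both and use

$$\int_{k_0}^\infty\frac{dk}{k}\,e^{ik\boldsymbol b\cdot\boldsymbol r}\to-\ln(-ie^{\gamma_E}k_0\,\boldsymbol b\cdot\boldsymbol r),\qquad k_0\to0 .$$

The cutoff cancels, and $C_i$ changes by

$$-\frac{\alpha_s}{2\pi}\int_{\rm ring}[dZ]\,\big[F_i\,\mathcal D_0+C_FB_i\,\delta(\bar w)\,L\big],\qquad L=2\ln\Big(-ie^{\gamma_E}p_T\,\boldsymbol b\cdot\boldsymbol r\,\frac{v|u|}{|Z|^2}\Big).\tag{21}$$

The $\mathcal D_0$ term turns $G_i(w,R_0)$ into $G_i(w,R)$. The Fourier series of $\ln(-i\cos\theta)$ gives

$$L=\ln\frac{p_T^2}{\mu_b^2}+\ln\frac{v^2|ur|^2}{|Z|^4}-4\sum_{n\ge1}\frac{i^n}{n}\cos n(\phi_b-\phi_r).\tag{22}$$

By Eq. (14), the first term only changes the Collins-Soper scale. The second cancels the $R_0$ dependence of $V_0$. The third generates $d\sigma_{\rm harm}$.

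Finally we turn to higher orders. Let $\hat C_i$ be the coefficient for producing an $\overline{\rm MS}$-subtracted parton $c$ in place of the jet. Then $s\sigma_0e_q^2\hat C_i$ are the hard functions of Refs. [8,9]. If $K$ is the total momentum of the unobserved partons, the squared recoil mass is

$$s_4=\hat s\,v\bar w=2p_{\ell'}\cdot K+K^2 .\tag{23}$$

The threshold $s_4\to0$ can be reached in two ways.

*i)* $K$ is hard and nearly lightlike, and the lepton is soft or parallel to it. No propagator depends on the invariant mass of the lepton and these partons, and the photon pole is only logarithmic. The partonic tensor is at most as singular as a jet function, $1/K^2$ times logarithms. Its integral over $K^2<s_4$, with the two-body phase space $(1-K^2/s_4)/8\pi$, gives logarithms of $s_4$ but no factor $1/s_4$.

*ii)* $K$ is soft. Standard soft-gluon factorization [14] then gives the on-shell quark form factor times two Wilson lines, along $a$ and $c$. Energetic radiation collinear to $a$ or $c$ is excluded by Eq. (23).

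Only the second region produces $\delta(\bar w)$ and $\mathcal D_n$. The massless vector form factor has the single Dirac structure $\gamma^\mu$, and Wilson lines do not act on spin. Therefore, to all orders,

$$\hat C_i=B_i\,|C_V(p_T^2/v,\mu)|^2\,\mathcal S(w)+\text{terms integrable at }w=1 .\tag{24}$$

Here $C_V(Q^2,\mu)$ is the $\overline{\rm MS}$-subtracted spacelike quark form factor, known to three loops [20].

To identify $\mathcal S$ we take its Laplace transform in $\bar w$. This weights the soft radiation by

$$e^{-N\bar w}=e^{-Y\cdot K},\qquad Y=\frac{2N}{\hat sv}\,p_{\ell'} .$$

Choose a frame in which $a$ and $c$ are back to back and $Y$ has no component along their axis. There $|p_{\ell'\perp}|^2=s_{a\ell'}s_{c\ell'}/s_{ac}=p_T^2/\bar v^2$, so that $Y^0=|\boldsymbol Y_\perp|=2N/p_T$.

The fully differential soft function of Refs. [15,16] has the weight $\exp(-b_0K^0/\nu+i\boldsymbol b\cdot\boldsymbol K_\perp)$, with $b_0=2e^{-\gamma_E}$. It depends on $\mu/\nu$ and on $\mathsf x=-\boldsymbol b^2\nu^2/b_0^2$. Our weight corresponds to $\boldsymbol b=-i\boldsymbol Y_\perp$, that is, to

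$$\nu=\mu_N\equiv\frac{p_T}{Ne^{\gamma_E}},\qquad\mathsf x=1 .\tag{25}$$

As in the three-loop threshold analysis of semi-inclusive deep inelastic scattering [21], we use the equality of the two-line soft functions for incoming and outgoing Wilson lines. It is shown explicitly through two loops in Ref. [22].

## 3. Results

Adding Eqs. (5), (6), (19) and (21), we obtain the NLO coefficients of Eq. (4) for finite jet radius:

$$\boxed{C_i=B_i\Big(1+\frac{\alpha_sC_F}{2\pi}V\Big)\delta(\bar w)+C_i^{\rm WW}+\frac{\alpha_s}{2\pi}\Big[2F_i^\infty\,\mathcal D_1+G_i(w,R)\,\mathcal D_0+e_i\Big]}\tag{26}$$

where

$$V=\frac{\pi^2}{12}-8-3\ln v-\ln^2v-\lim_{R_0\to0}\Big[\frac12\ln^2(v^2R_0^2)+\int_{\rm ring}[dZ]\,\ln\frac{v^2|ur|^2}{|Z|^4}\Big].\tag{27}$$

The TMD-FFs are evaluated at $\mu=p_T$ and $\zeta=p_T^2R_{\rm eff}^2$, with

$$\ln\frac{R_{\rm eff}^2}{R^2}=\sum_{n\ge1}\Big(\frac{\mathsf B_n}{n!}\Big)^2\frac{R^{2n}}{n}=\frac{R^2}{4}+\frac{R^4}{288}+\dots\tag{28}$$

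The Bernoulli numbers $\mathsf B_n$ arise from expanding the measure in Eq. (10). The same dipole integral occurs in Ref. [13].

Equations (26)–(28) involve no expansion in $R$. The dependence on $Q^2_{\max}$ cancels up to power corrections. Keeping only the Born and WW terms gives the coefficients used in Ref. [7].

To connect with narrow jets we expand in $\omega$ and $\omega^*$. Only equal powers of the two survive the angular integral, so Eq. (4) contains no odd power of $R$. The bracket in Eq. (27) becomes

$$\tfrac12\ln^2(v^2R^2)+\tfrac14R^2\big[\ln(v^2R^2)+3+2t-8v\big]+\mathcal O(R^4\ln R).\tag{29}$$

Denoting by $G_i^{(0)}$ the small-$R$ form of $G_i$, we also have

$$G_i=G_i^{(0)}-R^2\Big[\tfrac14F_i+v\,\partial_ZF_i+v^2\partial_Z\partial_{Z^*}F_i\Big]_{Z=1}+\mathcal O(R^4).\tag{30}$$

For the numerator we give this in closed form. We split

$$\Delta(1+{\rm Re}\,\chi^2)=\mathcal N(Z)+\frac{\lambda^2}{\Delta}\,{\rm Re}\big[(Z-1)^2\big],\qquad\mathcal N=2|Z|^2+2\lambda\,{\rm Re}\,Z .$$

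For small $R$ the cuts remove a disc of radius $vR$ around $Z=1$ and a disc of radius $\delta_0$ around $Z=-\tau$, where $\delta_0^2=(\lambda+\tau^2)\,vQ^2_{\max}/p_T^2$. The function $\mathcal N$ is a linear combination of $1$, $|Z-1|^2$ and $|Z+\tau|^2$, which gives

$$\int\frac{[dZ]\,\mathcal N}{|Z+\tau|^2}=2\ln(w^2\Lambda^2)-w^2\mathcal N(1)\ln(w^2v^2R^2)-w^2\mathcal N(-\tau)\ln(w^2\delta_0^2).$$

For the second term, the angular average at $|Z|^2=\varrho$ follows from residues:

$$\Big\langle\frac{Z-1}{(Z^*-1)|Z+\tau|^2}\Big\rangle=\frac{w(1-\varrho)\,\theta(1-\varrho)}{\varrho+\tau}+\frac{\tau\,\theta(\varrho-\tau^2)}{w(\varrho+\tau)(\varrho-\tau^2)}+\frac{w(\varrho+\tau)\,\theta(\tau^2-\varrho)}{\tau(\tau^2-\varrho)} .$$

Integrating it with $\lambda^2d\varrho/(\lambda+\varrho)$ over $|\varrho-\tau^2|>\tau\delta_0$, and using Eq. (30), we find

$$\begin{aligned}\frac{G_T}{2C_F\rho}={}&-2w\hat z\ln(\rho^2R^2)+\bar w\Big(2v\bar w+\frac{\bar v^2}{1-\rho}\Big)\ln\frac{p_T^2}{vQ^2_{\max}}+\bar w\Big(\frac{\bar v^2}{\rho}-2v\bar w\Big)\ln[\bar w(1-\rho)]\\&+\bar v^2\bar w\Big[\frac{\rho}{1-\rho}\ln\frac{1-\rho}{\bar vw}+\frac{\hat z}{\rho}\ln\frac{\hat z}{\bar v\bar w}\Big]\\&-wR^2\Big[\frac{\hat z}2+v(w+\hat z-2w\hat z)+2v^3w\bar w^2\Big]+\mathcal O(R^4),\end{aligned}\tag{31}$$

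with $\rho=vw$ and $\hat z=1-v\bar w$ as before.

The first two lines are the narrow-jet limit. It can also be built from Refs. [6,8], so we do not claim it as new, and we have not compared it with their coefficients term by term.

The constant $V$ and the scale $R_{\rm eff}$ are the same in the numerator and in the denominator. In particular $V$, and with it all dependence on the frame that defines the jet axis, cancels in the Collins moment expanded to NLO.

The situation is different for the other azimuthal moments. The last term of Eq. (22) multiplies the Born cross section in $\boldsymbol b$ space by

$$1+\frac{2\alpha_s}{\pi}\sum_{n\ge1}\frac{(-i)^n}{n}\,\kappa_n\cos n\phi_b,\qquad\kappa_n=C_F\lim_{R_0\to0}\int_{\rm ring}[dZ]\cos(n\arg r),\tag{32}$$

where $\phi_b$ is now measured like $\phi_h$. In this space the Collins term is proportional to $-i\sin(\phi_S-\phi_b)$. The inverse transform maps the harmonic $m$ to $i^mJ_m$, and we obtain

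$$\boxed{\begin{aligned}d\sigma_{\rm harm}=\frac{\alpha_s}{\pi}\sigma_0\sum_qe_q^2\sum_{n\ge1}\frac{\kappa_n}{n}\Big\{&2B_{qq}f_q(x_B)\,D^{[n]}\cos n\phi_h\\+\,&B_Th_1^q(x_B)\,H^{[n+1]}\sin\big(\phi_S-(n+1)\phi_h\big)\\-\,&B_Th_1^q(x_B)\,H^{[n-1]}\sin\big(\phi_S+(n-1)\phi_h\big)\Big\}\end{aligned}}\tag{33}$$

with

$$\begin{aligned}D^{[n]}&=\int_0^\infty b\,db\,J_n(bj_T)\int_0^\infty p\,dp\,J_0(bp)\,D_{h/q}(z,p^2),\\H^{[n]}&=\frac12\int_0^\infty b\,db\,J_n(bj_T)\int_0^\infty p\,dp\,J_1(bp)\,\Delta^N\!D_{h/q^\uparrow}(z,p^2).\end{aligned}$$

We have omitted the spin-independent $\cos2\phi_h$ term due to linearly polarized gluon jets. Neither that term nor Eq. (33) affects Eq. (4) when the azimuthal acceptance is complete.

To evaluate $\kappa_n$, note that $r=2\sinh(\omega/2)\,[\cosh(\omega^*/2)+t\sinh(\omega^*/2)]$. It follows that

$$\arg r=\arg\omega+{\rm Im}\Big[-\frac t2\,\omega+\Big(\frac{t^2}8-\frac1{12}\Big)\omega^2+\dots\Big],\qquad[dZ]=\frac{d^2\omega}{\pi|\omega|^2}\,\Big|e^{\omega/2-\omega^2/24+\dots}\Big|^2 .$$

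At least $n$ powers of $\omega^*$ are needed to compensate $e^{in\arg\omega}$, so $\kappa_n=\mathcal O(R^n)$. Explicitly,

$$\frac{\kappa_1}{C_F}=\Big(1+\frac t2\Big)R+\frac{(2-t)(4+4t-t^2)}{192}R^3+\mathcal O(R^5),\qquad\frac{\kappa_2}{C_F}=\Big(\frac16+\frac t4\Big)R^2+\mathcal O(R^4).\tag{34}$$

The narrow-jet approximation to the full azimuthal distribution therefore has corrections linear in $R$, in the $\cos\phi_h$, $\sin\phi_S$ and $\sin(\phi_S-2\phi_h)$ moments. Soft gluons are emitted preferentially on the nucleon side of the jet and pull the axis with them.

In the generalized parton model these three modulations are associated with the Boer-Mulders function, the Sivers function and linearly polarized gluons, respectively [3]. Here they arise with a collinear initial state. The $\sin\phi_S$ term integrates to zero over all $\boldsymbol j_T$, consistently with the twist-three nature of the inclusive jet asymmetry [23]. At fixed $j_T$ it has no power suppression.

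Their size in the lepton-quark channel can be illustrated with the Gaussian shapes of Ref. [7]. With $X=j_T^2/\langle p_\perp^2\rangle$,

$$2\langle\cos\phi_h\rangle=\frac{\alpha_s\kappa_1}{\pi}\sqrt{\pi X}\,e^{X/2}\big[I_0(X/2)-I_1(X/2)\big].\tag{35}$$

The $\sin\phi_S$ term at $j_T=0$, divided by the peak value of the Collins term, is $-(\alpha_s\kappa_1/\pi)\sqrt{\pi e/2}$ for any Gaussian width. For $\alpha_s=0.3$, $R=0.6$ and $t=0$, this ratio is about $-0.16$, and Eq. (35) gives about $0.18$ at $X=1$.

The corresponding modulations of the WW term are formally of higher order, but that term is large [7]. They follow from the same argument, because the color factors of three partons are numbers. The recoiling parton sits at $Z=-\tau$ and forms a second dipole with the jet. In $\kappa_n$, now under the $w$ integral, one replaces

$$C_F\to g_a+\frac{g_d}{w^2|Z+\tau|^2},\qquad\text{so that}\qquad\kappa_1=\Big[(g_a+g_d)\Big(1+\frac t2\Big)-2g_d\,\rho\Big]R+\mathcal O(R^3).\tag{36}$$

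Color conservation fixes the weights $g_i=-\boldsymbol T_c\cdot\boldsymbol T_i$:

| Channel | $g_a$ | $g_d$ |
|---|---|---|
| $q\gamma\to qg$ | $C_F-C_A/2$ | $C_A/2$ |
| $q\gamma\to gq$ | $C_A/2$ | $C_A/2$ |
| $g\gamma\to q\bar q$ | $C_A/2$ | $C_F-C_A/2$ |

In the first channel the recoiling gluon pulls the axis the other way. This reduces the estimates above when the lepton is not tagged.

We now move to the hard functions beyond NLO. At $\mu=\nu$, the logarithm of the fully differential soft function is $\sum_ka_s^k[c_k^s+E_k(\mathsf x)]$, where $a_s=\alpha_s/4\pi$ and $c_k^s$ are the Drell-Yan threshold constants. In terms of harmonic polylogarithms of $\mathsf x$ [15,16],

$$\begin{aligned}E_1={}&4C_FH_2,\\E_2={}&C_FC_A\Big[\Big(\frac{268}9-8\zeta_2\Big)H_2+\frac{44}3(H_3-H_{2,1})-8H_4-8H_{2,2}-16H_{3,1}-16H_{2,1,1}\Big]\\&-C_Fn_f\Big[\frac{40}9H_2+\frac83(H_3-H_{2,1})\Big].\end{aligned}$$

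The function $E_3$ is given by Eqs. (7) and (8) of Ref. [16].

All terms are finite at $\mathsf x=1$. The only one with leading index 1, $(1-1/\mathsf x)H_{1,1}$, vanishes there, and the others become multiple zeta values. After using duality, the values needed are

$$\begin{gathered}\zeta_{3,1}=\tfrac14\zeta_4,\quad\zeta_{2,2}=\tfrac34\zeta_4,\quad\zeta_{3,2}=3\zeta_2\zeta_3-\tfrac{11}2\zeta_5,\quad\zeta_{5,1}=\tfrac34\zeta_6-\tfrac12\zeta_3^2,\quad\zeta_{4,2}=\zeta_3^2-\tfrac43\zeta_6,\\\zeta_{3,3}=\tfrac12(\zeta_3^2-\zeta_6),\quad\zeta_{2,4}=\tfrac{25}{12}\zeta_6-\zeta_3^2,\quad\zeta_{4,1,1}=\tfrac{23}{16}\zeta_6-\zeta_3^2,\quad\zeta_{3,2,1}=3\zeta_3^2-\tfrac{203}{48}\zeta_6,\\\zeta_{3,1,2}=\zeta_{2,3,1}=\tfrac{53}{24}\zeta_6-\tfrac32\zeta_3^2,\quad\zeta_{2,1,3}=\zeta_3^2-\tfrac{13}{16}\zeta_6,\quad\zeta_{2,2,2}=\tfrac3{16}\zeta_6 .\end{gathered}$$

Solving the renormalization group equation, Eq. (6) of Ref. [16], at the point (25), we obtain the Laplace transform of $\mathcal S$:

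$$\boxed{\ln\tilde{\mathcal S}(N)=\sum_ka_s^k(\mu_N)\,\big[c_k^s+E_k(1)\big]+\int_{\mu_N^2}^{\mu^2}\frac{d\mu'^2}{\mu'^2}\Big[\Gamma_{\rm cusp}\ln\frac{\mu'^2}{\mu_N^2}-\gamma_s\Big]}\tag{37}$$

The anomalous dimensions are evaluated at $\alpha_s(\mu')$. They and the $c_k^s$ are listed through three loops in Appendix C of Ref. [16]. The constants specific to our process are

$$\begin{aligned}E_1(1)={}&4C_F\zeta_2,\\E_2(1)={}&C_FC_A\Big(\frac{268}9\zeta_2-54\zeta_4\Big)-\frac{40}9C_Fn_f\,\zeta_2,\\E_3(1)={}&C_FC_A^2\Big(\frac{30790}{81}\zeta_2-\frac{5542}9\zeta_4-\frac{88}3\zeta_2\zeta_3+44\zeta_5+4\zeta_3^2+\frac{5369}6\zeta_6\Big)\\&+C_FC_An_f\Big(-\frac{7988}{81}\zeta_2+\frac{464}9\zeta_4-\frac{80}3\zeta_2\zeta_3-8\zeta_5\Big)\\&+C_F^2n_f\Big(32\zeta_2\zeta_3-\frac{110}3\zeta_2\Big)+C_Fn_f^2\Big(\frac{400}{81}\zeta_2+\frac{56}9\zeta_4\Big).\end{aligned}\tag{38}$$

Equations (24), (37) and (38) fix every $\mathcal D_n$ and $\delta(\bar w)$ term of both hard functions through N$^3$LO.

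We write out the first two orders. With $\mathcal L=\ln(Ne^{\gamma_E})$, the inverse transforms are

$$\begin{gathered}\mathcal L\to-\mathcal D_0,\qquad\mathcal L^2\to2\mathcal D_1-\zeta_2\delta(\bar w),\qquad\mathcal L^3\to-3\mathcal D_2+3\zeta_2\mathcal D_0-2\zeta_3\delta(\bar w),\\\mathcal L^4\to4\mathcal D_3-12\zeta_2\mathcal D_1+8\zeta_3\mathcal D_0+\tfrac32\zeta_4\delta(\bar w).\end{gathered}$$

At $\mu=p_T$ they give $\mathcal S=\delta(\bar w)+a_sC_F[16\mathcal D_1-2\zeta_2\delta(\bar w)]+a_s^2\mathcal S^{(2)}+\dots$, where

$$\begin{aligned}\mathcal S^{(2)}={}&C_F^2\big[128\mathcal D_3-288\zeta_2\mathcal D_1+256\zeta_3\mathcal D_0-27\zeta_4\,\delta(\bar w)\big]\\&+C_FC_A\Big[-\frac{176}3\mathcal D_2+\Big(\frac{1072}9-32\zeta_2\Big)\mathcal D_1+\Big(\frac{88}3\zeta_2+56\zeta_3-\frac{1616}{27}\Big)\mathcal D_0\\&\qquad\qquad+\Big(\frac{2428}{81}-\frac{67}3\zeta_2-\frac{374}9\zeta_3-44\zeta_4\Big)\delta(\bar w)\Big]\\&+C_Fn_f\Big[\frac{32}3\mathcal D_2-\frac{160}9\mathcal D_1+\Big(\frac{224}{27}-\frac{16}3\zeta_2\Big)\mathcal D_0+\Big(\frac{10}3\zeta_2+\frac{68}9\zeta_3-\frac{328}{81}\Big)\delta(\bar w)\Big].\end{aligned}\tag{39}$$

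The direct calculation of Section 2 checks the identification (25). With $|C_V|^2=1+2a_sC_F(\zeta_2-8-3\ln v-\ln^2v)$, the one-loop term of Eq. (24) is

$$\frac{\alpha_sC_F}{2\pi}B_i\big[8\mathcal D_1-(\ln^2v+3\ln v+8)\,\delta(\bar w)\big].$$

On the other hand, extending the integral in Eq. (18) to the whole plane replaces its bracket by $-2/\epsilon+\mathcal O(\epsilon^2)$. Adding the virtual term and subtracting the poles gives the same expression. The agreement requires $E_1=4C_F\zeta_2$, which is its value at $\mathsf x=1$.

By Eq. (24), the ratio of the two hard functions in Laplace space tends to $2v/(1+v^2)$ at large $N$, at every order. Threshold corrections can thus change the Collins asymmetry only because the polarized and unpolarized convolutions weight $\mathcal S$ differently.

These results have the following limits.

- Equation (39) is not the full NNLO hard function, since terms integrable at $w=1$ are missing. The large WW term is of this kind and must be kept separately.
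- A complete NNLO asymmetry also needs the two-loop jet functions, including non-global logarithms [24].
- Equations (28) and (32) treat the soft radiation in the ring perturbatively. For $j_T/z$ near 1 GeV the numbers quoted after Eq. (35) are only indicative.
- Resolved-photon contributions [8] must be added separately.
- We have not convolved the coefficients with fitted distributions, so we give no new numerical curves for the EIC.

## 4. Conclusions

We have derived the NLO Collins asymmetry for $\ell p^\uparrow\to{\rm jet}\,\pi\,X$ in the TMD region, for all direct partonic channels and without the narrow-jet approximation. The result contains the LO+WW coefficients of Ref. [7] and removes their logarithmic dependence on the photon-virtuality cutoff. It also extends the NLO description of Ref. [8] to wide jets and fixes the Collins-Soper scale of the FFs at finite radius.

The Collins moment has no correction linear in $R$, which supports its use for extracting transversity. The $\cos\phi_h$, $\sin\phi_S$ and $\sin(\phi_S-2\phi_h)$ moments do receive such terms, at leading power. They should be accounted for before these moments are attributed to other TMDs.

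Beyond NLO, we have obtained the soft-plus-virtual spin-transfer and unpolarized hard functions through three loops. They do not depend on how the final quark spin is analyzed, so they also apply to dihadron and polarized $\Lambda$ production with an unobserved lepton.
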